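\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{const}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\Samp}{\mathsf{Samp}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\PRG}{\mathsf{PRG}}
\newcommand{\Twin}{\mathsf{Twin}}
\newcommand{\Prog}{\mathsf{Prog}}
\newcommand{\Rep}{\mathsf{Rep}}
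\newcommand{\Dec}{\mathsf{Decode}}
\newcommand{\Hyb}{\mathsf{Hybrid}}
\newcommand{\hk}{\mathsf{hk}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\Cur}{\mathsf{Cur}}
\newcommand{\Nxt}{\mathsf{Next}}
\newcommand{\Old}{\mathsf{Old}}
\newcommand{\New}{\mathsf{New}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{White-Box Adversarial Streaming from Any Hard Group,\\
with Optimal Report Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A white-box adversary chooses the updates of a data stream while watching the
memory and the coins of the algorithm. Feng, Jain and Woodruff (2024) solved
$k$-sparse recovery against such an adversary without a random oracle. Their
algorithm uses homomorphic encryption and the subexponential hardness of Learning
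with Errors (LWE). It has $\OO(k)$ space, $\OO(1)$ update time and
$\OO(k^{1+\epsilon})$ report time. We weaken the hypothesis of their theorem and
strengthen its conclusion. It suffices that short integer relations among random
elements are subexponentially hard to find in \emph{some} invertibly samplable
abelian group. This follows from LWE, and also from the discrete logarithm
assumption alone or from the factoring assumption alone. Our algorithm is explicit,
uses $O(k\log n)+\polylog(n)$ bits, has $\OO(1)$ worst-case update time, and
reports in time linear in the length of its answer. The main tool is a linear
collision-resistant hash on bounded integer vectors whose key is a uniformly random
string of polylogarithmic length. It removes the random oracle from
Bellare--Micciancio incremental hashing over every such group.
\end{abstract}

\section{Introduction}

A streaming algorithm maintains a small summary of a vector $x\in\Z^n$ that starts
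at zero and changes through additive updates to its coordinates \cite{AMS96}. The
classical analysis of such an algorithm fixes the stream before any coin is tossed.
That analysis says nothing once later updates depend on what the algorithm has
done, as happens when a summary is published or shared with the parties that
produce the data. The monograph \cite{WZ26} surveys the resulting theory of
adversarial robustness. This paper concerns its most demanding model, in which the
algorithm has no secrets.

\subsection{White-box Adversarial Streaming Model}

In the model of Ajtai et al.\ \cite{ABJ22}, the adversary reads the entire memory
of the algorithm and all coins tossed so far before it picks each update. It wins
if any query is answered incorrectly. An algorithm is \emph{white-box
adversarially robust} (WAR) if polynomial-time adversaries win only with negligible
probability. Cryptography is available here only in a restricted form. Every key
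must be generated from public coins, and its length counts toward the space.

\subsection{Prior Work in the White-Box Model}

The basic task in this model is the following.
\begin{center}
\textbf{Sparse Recovery:} output $x$ if it has at most $k$ non-zero entries, and
output $\bot$ otherwise.
\end{center}
A deterministic sketch can recover $x$ when it is promised to be sparse. The
difficulty is to notice when the promise fails. Known solutions keep a linear hash
$H(x)=\sum_i x_ig_i$, with \emph{columns} $g_i$ in an abelian group, and accept a
decoded vector $x'$ only if $H(x')=H(x)$. See Feng and Woodruff \cite{FW23}, and
the closely related work on robust property-preserving hashing
\cite{BLV19,FLS22,HLTW22}. In particular, Holmgren, Liu, Tyner and Wichs
\cite{HLTW22} combine syndrome decoding with such a hash.

With independent random columns, $H$ is collision resistant under the Short Integer
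Solution (SIS) assumption or the discrete logarithm assumption. But $n$ columns do
not fit in memory. The usual remedy is to read them from a random oracle. This goes
back to Bellare and Micciancio \cite{BM97}, and it is used in
\cite{CDDGS03,ABJ22,FW23}. Groups of unknown order allow short keys but have slow
updates. A column of $x\mapsto g^{\sum_i x_iB^i}$ can take $\Omega(n)$ squarings,
and an accumulator with prime exponents \cite{BP97} spends time proportional to the
magnitude of an update.

Feng, Jain and Woodruff \cite{FJW24} obtained both a short key and fast updates.
They derive the columns by homomorphically evaluating point functions on
$O(\log n)$ pseudorandom ciphertexts. To our knowledge, theirs is the best WAR
sparse recovery algorithm without a random oracle. An earlier hash tree of
Papamanthou, Shi, Tamassia and Yi \cite{PSTY13}, designed for authenticated data
structures, gives a linear hash of similar efficiency from SIS. Both constructions
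depend on the fact that an element of $\Z_q^d$ is a known linear function of its
own bits. Nothing similar is available in a group where discrete logarithms are
hard. This leaves a question: are lattices needed to remove the random oracle, or
can it be removed whichever group supplies the hardness?

\subsection{Our Results}

We show that the choice of group does not matter. Our assumption is the hardness of
the \emph{Short Relation} problem: given random elements $a_1,\dots,a_d$ of an
abelian group, find a small non-zero $z\in\Z^d$ with $\sum_t z_ta_t=0$. The group
must be generated from public coins, and its elements must be invertibly samplable
(Definition~\ref{def:group}). A short relation is a collision for the random-oracle
hash. So this is the assumption that the random-oracle construction already needs,
up to a polynomial increase in the bound on $z$.

Entries of $x$ are bounded by $N\le\poly(n)$ throughout the stream, and $\OO$ hides
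factors polynomial in $\log n$.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:intro}
Assume that Short Relation is subexponentially hard in some samplable group family.
This holds if any one of LWE, SIS, discrete logarithm or factoring is
subexponentially hard. Then $k$-sparse recovery has an explicit WAR streaming
algorithm, without a random oracle, which
\begin{itemize}
\item uses $O(k\log n)+\polylog(n)$ bits of space,
\item processes every update in $\OO(1)$ worst-case time, and
\item reports $\bot$ in $O(1)$ time, and reports a sparse $x$ in
$O(1+\norm{x}_0)$ time.
\end{itemize}
\end{theorem}

The report time is optimal. There are $\binom nk(2N)^k$ vectors with exactly $k$
non-zero entries, so the term $k\log n$ is optimal up to a constant whenever
$N\ge n^{\Omega(1)}$ or $k\le n^{1-\Omega(1)}$. Table~\ref{tab} gives the
comparison with \cite{FJW24}.

\begin{table}[ht]
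\centering\small
\caption{WAR sparse recovery without a random oracle. Here $\epsilon>0$ is any
constant, and $s\le k$ is the number of entries reported ($s=0$ for the answer
$\bot$).}\label{tab}
\medskip
\begin{tabular}{llcccc}
\toprule
& Assumption & Space (bits) & Update & Report & Explicit\\
\midrule
\cite{FJW24} & subexp LWE & $\OO(k)$ & $\OO(1)$ & $\OO(k^{1+\epsilon})$ & no\\
& subexp LWE & $\OO(k)$ & $\OO(1)$ & $\OO(k^2)$ & yes\\
& poly LWE & $\OO(k+n^\epsilon)$ & $\OO(n^\epsilon)$ & $\OO(kn^\epsilon)$ & no\\
\midrule
Here & subexp Short Rel. & $O(k\log n)+\OO(1)$ & $\OO(1)$ & $O(1+s)$ & yes\\
& poly Short Rel. & $O(k\log n+n^\epsilon)$ & $O(n^\epsilon)$ & $O(1+s)$ & yes\\
\bottomrule
\end{tabular}
\end{table}

The improved time and space come from a careful use of known algorithmic tools. Our
main contribution is the following hash.

\begin{theorem}[Informal; see Theorem~\ref{thm:hash}]
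Under the same assumption, there is a linear hash on $\Z^n$ that is collision
resistant on polynomially bounded vectors. Its key is a uniformly random string.
The key length, the digest length and the time to compute any column are all
$\polylog(n)$.
\end{theorem}

We know of no earlier hash with these properties from discrete logarithm or from
factoring.

\paragraph{Extensions and limitations.}
The hash also gives a distributed protocol and a low-rank matrix recovery algorithm
under the weaker assumption (Sections~\ref{sec:dist} and~\ref{sec:matrix}). Under
polynomial hardness our update time is still $n^\epsilon$, as in \cite{FJW24}. We
have not optimized the exponents of the polylogarithmic terms.

\subsection{Technical Overview}

\paragraph{Columns from a public key.}
We obtain $g_i$ by running the sampler of the group on coins $F_K(i)$.
Pseudorandomness of the values of $F_K$ is useless, since $K$ is public. We use a
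different property. For a hidden index $m$, one can prepare a family of keys that
agree at every $i\ne m$ and take every possible value at $m$, while a single random
key from the family looks uniform. Such functions follow from one-way functions.
They are the somewhere equivocal functions of Hemenway et al.\ \cite{HJOSW16}, and
we build them from the distributed point function of Boyle, Gilboa and Ishai
\cite{GI14,BGI16}.

\paragraph{Rewinding.}
As in \cite{FJW24}, the reduction selects a coordinate $m$ at which the adversary's
collision is often non-zero, say equal to $c$. It plants a challenge $y$ as column
$m$. One collision expresses $cy$ in terms of $n-1$ other columns about which the
reduction knows nothing, so one collision is of no use. However, the reduction can
restart the adversary with a new $y$ and \emph{the same other columns}. After
polynomially many runs it eliminates those columns by linear algebra. We show that
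it learns, up to the factor $c$, the whole lattice of relations among the challenge
elements. This already breaks discrete logarithm.

\paragraph{From all relations to a short one.}
In a general group, knowing the relation lattice need not help. For SIS it is known
from the start. We therefore append the hash tree of \cite{PSTY13}, \emph{without
assuming that it is secure}. An adversary against the combined hash breaks both
parts. Breaking the first reveals the relation lattice. Breaking the second gives
an SIS solver, and a one-step version of Ajtai's reduction \cite{Ajt96} uses that
solver to find a short vector in the revealed lattice.

\paragraph{Reporting without decoding.}
A vector with more than $3k$ non-zero entries cannot become $k$-sparse within $2k$
updates. So we decode at sparsity $3k$ once every $k$ updates, in the background.
If decoding succeeds, we keep the vector explicitly. If it fails, we answer $\bot$
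until the next result is ready. This is a worst-case form of the dense--sparse
switching of Ben-Eliezer, Eden and Onak \cite{BEO22}, with the hash deciding when
to switch.

\section{Preliminaries}

\paragraph{Basic Notations.}
We write $[n]=\{0,\dots,n-1\}$ and assume $1\le k\le n$. By padding, $n=2^\ell$,
and we identify $i\in[n]$ with its bits $i_1\cdots i_\ell$. For $z\in\Z^d$ and a
tuple $a\in G^d$ in an abelian group, let
\[
\ip za=\sum_t z_ta_t,\qquad \Lambda_a=\{z\in\Z^d:\ip za=0\}.
\]
Distance between distributions is statistical distance. Algorithms run on a RAM
with $\Theta(\log n)$-bit words. Adversaries are non-uniform. Unless stated
otherwise, \emph{efficient} means of size $\poly(n)$, and \emph{negligible} means
$n^{-\omega(1)}$.

\subsection{Group and Lattice Preliminaries}

\begin{definition}[Samplable group family]\label{def:group}
A samplable group family $\GG$ has a polynomially bounded length parameter
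$\kappa=\kappa(\lambda)\ge\lambda$, where $\lambda$ is the security parameter. Each
$\rho\in\{0,1\}^\kappa$ names an abelian group $G_\rho$ whose elements have unique
encodings of at most $\kappa$ bits, with $|G_\rho|\le2^\kappa$. Given $\rho$, the
following run in time $\poly(\lambda)$:
\begin{itemize}
\item the group operations, which are deterministic;
\item a deterministic map $\Samp:\{0,1\}^\kappa\to G_\rho$ and a randomized map
$\Inv:G_\rho\to\{0,1\}^\kappa$ such that, for uniform $r$ and $y$, the pairs
$(r,\Samp(r))$ and $(\Inv(y),y)$ are within distance $2^{-\lambda}$.
\end{itemize}
\end{definition}

The string $\rho$ represents the public coins that generate the group. The second
condition holds whenever the valid encodings are recognizable in polynomial time
and form a $1/\poly(\lambda)$ fraction of the strings of their length. Indeed,
$\Samp$ cuts $r$ into sufficiently many candidates and returns the first valid one
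(or $0$ if there is none), while $\Inv(y)$ draws $r$ and overwrites its first valid
candidate with $y$. A product of polynomially many such groups is handled one
factor at a time.

\begin{definition}[Short Relation]
Let $d=5\kappa$. In the problem $\SR_{\GG,\beta}$, one is given a uniform $\rho$
and a uniform $a\in G_\rho^d$, and must find a non-zero $z\in\Lambda_a$ with
$\norm z_\infty\le\beta$.

Short Relation is \emph{subexponentially hard} in $\GG$ if there is $\theta>0$ such
that, for all large $\lambda$ and for $\beta=2^{\lambda^\theta}$, circuits of size
$2^{\lambda^\theta}$ succeed with probability at most $2^{-\lambda^\theta}$. It is
\emph{polynomially hard} if, for each $\beta=\poly(\lambda)$, circuits of size
$\poly(\lambda)$ succeed with probability $\lambda^{-\omega(1)}$.
\end{definition}

This is a weighted form of the balance problem of \cite{BM97}. The same bounds on
size and advantage define the two levels of hardness for other problems. We use
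three standard facts.

\begin{fact}[Leftover hash lemma \cite{HILL99}]\label{fact:lhl}
If $f$ is drawn from a universal family of functions $\{0,1\}^d\to G$, then the
expected distance from uniform of $f(s)$, for uniform $s$, is at most
$\frac12\sqrt{|G|/2^d}$.
\end{fact}

\begin{fact}[\cite{HILL99}]\label{fact:hill}
If polynomially (respectively, subexponentially) secure one-way functions exist,
then so do polynomially (respectively, subexponentially) secure pseudorandom
generators $\{0,1\}^\lambda\to\{0,1\}^{2\lambda+2}$.
\end{fact}

\begin{fact}[Hermite normal form; see \cite{Sch86}]\label{fact:hnf}
From generators of an integer lattice one can compute, in polynomial time, a basis
of its intersection with a coordinate subspace. For a full-rank
$\Lambda\subseteq\Z^d$ one can compute a basis with entries in $[0,\det\Lambda]$.
\end{fact}

\subsection{Streaming Algorithms}

A streaming algorithm consists of operations $\mathsf{Setup}$, $\mathsf{Update}$
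and $\mathsf{Report}$. The update $(i,\Delta)$ adds $\Delta\in\Z$ to $x_i$. We
require $\norm x_\infty\le N$ at all times, for a known $N\le\poly(n)$. A sparse
vector is reported as the list of its non-zero entries.

\begin{definition}[White-box robustness \cite{ABJ22,FJW24}]
An adversary adaptively issues $\poly(n)$ updates and queries. After
$\mathsf{Setup}$ and after each later operation, it receives the full state of the
algorithm and all coins used so far. The algorithm is WAR if, for every efficient
adversary, the probability that some query is answered incorrectly is negligible.
\end{definition}

\section{Linear Hashing with a Short Random Key}\label{sec:hash}

\subsection{An Equivocal Function}

Let $\PRG:\{0,1\}^\lambda\to\{0,1\}^{2\lambda+2}$ have output halves $\PRG_0$ and
$\PRG_1$. A \emph{label} is a string $u\in\{0,1\}^{\lambda+1}$. Write $s(u)$ for
its first $\lambda$ bits and $t(u)$ for its last bit. A \emph{basic key} consists
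of labels $u_0$ and $C_{j,b}$, for $1\le j\le\ell$ and $b\in\{0,1\}$. Its value at
$i\in[n]$ is the bit $t(u_\ell)$, where
\begin{equation}\label{eq:step}
u_j=\PRG_{i_j}(s(u_{j-1}))\oplus t(u_{j-1})\cdot C_{j,i_j}.
\end{equation}
A key $K$ is a list of $\kappa$ basic keys, and $F_K(i)\in\{0,1\}^\kappa$ is the
list of their values at $i$. The next lemma is essentially from
\cite{BGI16,HJOSW16}. We prove it because we need honest keys to be uniform
strings.

\begin{lemma}\label{lem:equiv}
There are a randomized algorithm $\td\gets\Twin(m)$ and a deterministic algorithm
$K=\Prog(\td,r)$, both running in time $\poly(\lambda,\ell)$, such that for every
$m\in[n]$:
\begin{enumerate}
\item For all $r\in\{0,1\}^\kappa$ we have $F_K(m)=r$. For $i\neq m$, the value
$F_K(i)$ depends on $\td$ but not on $r$.
\item Let $r$ be uniform. A circuit that distinguishes $K$ from a uniform key with
advantage $\alpha$ yields a circuit, larger by $\poly(\lambda,\ell)$, that breaks
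$\PRG$ with advantage $\alpha/(\kappa\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build two basic keys $(u_0,C)$ and $(u_0',C)$, called twins. Draw $u_0$
uniformly. Draw independent labels $\xi_0,\dots,\xi_\ell$, uniform subject to
$t(\xi_j)=1$, and put $u'_0=u_0\oplus\xi_0$. For $j=1,\dots,\ell$ and
$b\in\{0,1\}$, set
\begin{equation}\label{eq:cw}
C_{j,b}=\PRG_b(s(u_{j-1}))\oplus\PRG_b(s(u'_{j-1}))\oplus\mathbf 1(b=m_j)\cdot\xi_j,
\end{equation}
and compute $u_j,u'_j$ by \eqref{eq:step} with $i=m$.

By induction, $u_{j-1}\oplus u'_{j-1}=\xi_{j-1}$, so exactly one twin adds
$C_{j,b}$. Their next labels therefore differ by $\xi_j$ in direction $m_j$, and
are equal in the other direction. Equal labels stay equal. Hence the twins agree at
every $i\ne m$ and disagree at $m$.

$\Twin(m)$ outputs $\kappa$ independent pairs of twins. From each pair,
$\Prog(\td,r)$ takes the twin whose value at $m$ is the corresponding bit of $r$.
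This proves the first claim.

For uniform $r$, a uniformly random twin is taken from each pair. Exchanging $u_0$
and $u_0'$ preserves their joint distribution and leaves $C$ unchanged. So the
chosen twin is distributed as $(u_0,C)$. Define hybrid $j$ as follows. Draw $u_0$
and the first $j$ levels of $C$ uniformly, compute $u_j$ along $m$, put
$u'_j=u_j\oplus\xi_j$, and generate the later levels by \eqref{eq:cw}. Hybrid $0$
is $(u_0,C)$, and hybrid $\ell$ is uniform.

In hybrid $j-1$, the seed $s(u'_{j-1})$ is uniform and independent of $u_0$ and of
the first $j-1$ levels. It is used only through its $\PRG$ value in level $j$,
because $u'_j$ can be computed as $u_j\oplus\xi_j$. Replacing that value by a
uniform string makes $(C_{j,0},C_{j,1})$ uniform and independent of $\xi_j$, which
gives hybrid $j$. There are $\kappa\ell$ such steps over all basic keys.
\end{proof}

\subsection{The Hash}

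Put $d=5\kappa$, $q=2^{2\kappa}$ and $h=d\log_2q=10\kappa^2$. Let
$\mathrm{bits}:\Z_q^d\to\{0,1\}^h$ be binary expansion, and let
$\bW\in\Z_q^{d\times h}$ be the matrix with $\bW\,\mathrm{bits}(u)=u$ for all $u$.

\begin{const}\label{const:hash}
The key is a uniform string $\hk=(\rho,K,\bA)$. Here $\rho$ names a group
$G=G_\rho$, $K$ is a key for $F$, and $\bA=[\bA_0\mid\bA_1]\in\Z_q^{d\times2h}$.
For binary strings $w$, define $v(w)\in\{0,1\}^h$ by
\[
v(\text{empty string})=(1,0,\dots,0),\qquad
v(bw)=\mathrm{bits}(\bA_b\,v(w))\quad(b\in\{0,1\}).
\]
The hash of $x\in\Z^n$ is $H(x)=(H_1(x),H_2(x))\in G\times\Z_q^h$, where
\[
H_1(x)=\sum_{i\in[n]}x_i\cdot\Samp(F_K(i)),\qquad
H_2(x)=\sum_{i\in[n]}x_i\cdot v(i)\bmod q.
\]
\end{const}

The map $H$ is linear. Its key length, its digest length and the time to compute
one column are all $\poly(\lambda,\log n)$.

\begin{theorem}[Collision resistance of Construction~\ref{const:hash}]\label{thm:hash}
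Let $\lambda=\lambda(n)$ satisfy $\lambda=\omega(\log n)$ and $\lambda\le\poly(n)$.
Let $B\le\poly(n)$ be a positive integer and $\beta=30\kappa^2nB^2$. Suppose that
efficient adversaries solve $\SR_{\GG,\beta}$ with only negligible probability, and
have only negligible advantage against $\PRG$. Then an efficient adversary, given
$\hk$, has only negligible probability of finding $x\neq0$ with
$\norm x_\infty\le B$ and $H(x)=0$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:hash}}

Suppose that an efficient $\A$ succeeds with probability $\gamma\ge1/\poly(n)$ for
infinitely many $n$. Fix a large such $n$. We may take $\A$ to be deterministic.
Note that $2^{-\lambda}$ and $2^{-\kappa}$ are negligible. In particular,
$nB<2^\kappa$ and $d\le 2^\kappa$.

\paragraph{Step 1: Representing a random element.}
Let $\delta=\gamma/(6nB)$. By averaging, there are $m\in[n]$ and an integer $c$
with $1\le|c|\le B$ such that $\A$ succeeds with $x_m=c$ with probability at least
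$3\delta$. The reduction has $m$, $c$ and $\delta$ as advice. Write $x_{-m}$ for
$x$ with coordinate $m$ removed. Consider three experiments.

\begin{itemize}
\item $\Hyb_0$: Run $x\gets\A(\rho,K,\bA)$ on a uniform key. Accept if
$\norm x_\infty\le B$, $x_m=c$ and $H_1(x)=0$.

\item $\Hyb_1$: The same, but $K=\Prog(\td,r)$ for $\td\gets\Twin(m)$ and uniform
$r$. Put $y=\Samp(r)$ and $b=(\Samp(F_K(i)))_{i\ne m}$. The tuple $b\in G^{n-1}$
depends only on $(\rho,\td)$. The acceptance test can be written as
\begin{equation}\label{eq:test}
\norm x_\infty\le B,\qquad x_m=c,\qquad cy+\ip{x_{-m}}{b}=0.
\end{equation}

\item $\Hyb_2$: The same, but $y$ is uniform in $G$ and $r\gets\Inv(y)$. Accept if
\eqref{eq:test} holds.
\end{itemize}

$\Hyb_0$ accepts with probability at least $3\delta$. Its test is efficient, so by
Lemma~\ref{lem:equiv} passing to $\Hyb_1$ changes this probability negligibly.
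Passing to $\Hyb_2$ changes it by at most $2^{-\lambda}$. Thus $\Hyb_2$ accepts
with probability at least $2\delta$. Call $(\rho,\td)$ \emph{good} if, conditioned
on it, $\Hyb_2$ accepts with probability at least $\delta$. Then
\begin{equation}\label{eq:good}
\Pr[(\rho,\td)\text{ is good}]\ge\delta.
\end{equation}

For fixed $(\rho,\td)$, define a randomized procedure $\Rep(y)$. It draws
$r\gets\Inv(y)$ and a fresh $\bA$, and runs $x\gets\A(\rho,\Prog(\td,r),\bA)$. It
returns $x_{-m}$ if \eqref{eq:test} holds, and fails otherwise. All calls to $\Rep$
refer to the same tuple $b$. Each run of $\A$ sees only one key, so we never need
security of $F$ for several keys at once.

\paragraph{Step 2: Learning the relation lattice.}

\begin{lemma}\label{lem:learn}
An efficient algorithm, given $(\rho,\td)$ and $a\in G^d$, outputs a basis of a
lattice $\Lambda\subseteq\Z^d$ with $c\Lambda\subseteq\Lambda_a$. If $(\rho,\td)$
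is good and $a$ generates $G$, then $\Lambda_a\subseteq\Lambda$ with probability at
least $1/2$.
\end{lemma}

\begin{proof}
Let $n'=d+n-1$. A \emph{trial} draws $e$ uniformly from $[2^{3\kappa}]^d$ and runs
$\Rep(\ip ea)$. If this returns $w$, the trial yields the vector
$(e,w)\in\Z^{n'}$, whose Euclidean norm is at most $V=n'2^{3\kappa}$. Put
\[
Z=n'(1+n'\log_2V),\qquad T=\lceil8Z/\delta\rceil.
\]
Run $T$ independent trials. Let $L_j$ be the lattice generated by the vectors
yielded in the first $j$ trials. Using Fact~\ref{fact:hnf}, output
\[
\Lambda=\{u\in\Z^d:(u,0)\in L_T\}.
\]
Every yielded vector satisfies $c\ip ea+\ip wb=0$, and hence so does every vector
of $L_T$. Therefore $c\Lambda\subseteq\Lambda_a$.

Call a lattice $L$ \emph{saturated} if a fresh trial yields a vector outside $L$
with probability at most $\delta/4$. We claim that $L_T$ is saturated with
probability at least $1/2$.

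First, the chain $L_0\subseteq L_1\subseteq\cdots$ grows at most $Z$ times. When
the rank first equals $j$, the determinant is at most $V^j$ by Hadamard's
inequality. Each further growth at that rank divides the determinant by at least
$2$, and an integer lattice has determinant at least $1$. Second, a lattice
containing a saturated lattice is saturated. So
\[
Z\ \ge\ \sum_{j=1}^T\Pr[L_j\ne L_{j-1}]
\ \ge\ \frac\delta4\sum_{j=1}^T\Pr[L_{j-1}\text{ is unsaturated}]
\ \ge\ \frac{T\delta}4\Pr[L_T\text{ is unsaturated}],
\]
which proves the claim.

Now assume that $(\rho,\td)$ is good, that $a$ generates $G$, and that $L_T$ is
saturated. Let $\eta=d\,2^{-2\kappa}$, which is negligible. The vector
$e\bmod|G|$ is within $\eta$ of uniform, so $\ip ea$ is within $\eta$ of uniform on
$G$. A fresh trial thus yields a vector with probability at least $\delta-\eta$.

Fix $u\in\Lambda_a$ with $\norm u_\infty\le2^\kappa$. Compare a fresh trial on $e$
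with the trial on $e+u$ that uses the same coins for $\Rep$. Since
$\ip{e+u}a=\ip ea$, either both fail or both return the same $w$. The first yields
a vector outside $L_T$ with probability at most $\delta/4$. The distributions of
$e$ and $e+u$ are within $\eta$, so the second does so with probability at most
$\delta/4+\eta$. Since
\[
(\delta-\eta)-\delta/4-(\delta/4+\eta)>0,
\]
there are $e$ and $w$ such that both $(e,w)$ and $(e+u,w)$ lie in $L_T$.
Subtracting gives $u\in\Lambda$.

Finally, $\Lambda_a$ contains $|G|\Z^d$, so it is generated by its vectors $u$ with
$\norm u_\infty\le|G|\le2^\kappa$. Hence $\Lambda_a\subseteq\Lambda$.
\end{proof}

\paragraph{Step 3: Finding a short vector.}
We now use that $\A$ also breaks $H_2$. The first lemma is the argument of
\cite{PSTY13}.

\begin{lemma}\label{lem:tree}
From $x\ne0$ with $\norm x_\infty\le B$ and $H_2(x)=0$, one can efficiently and
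deterministically compute a non-zero $z\in\Z^{2h}$ with $\bA z=0\bmod q$ and
$\norm z_1\le hnB$.
\end{lemma}

\begin{proof}
For a binary string $p$ with $|p|\le\ell$, let
$z_p=\sum_{|w|=\ell-|p|}x_{pw}\,v(w)\in\Z^h$. If $|p|<\ell$, the definition of $v$
gives
\[
\bW z_p=\bA_0z_{p0}+\bA_1z_{p1}\pmod q.
\]
For the empty string $p$, the vector $z_p$ vanishes modulo $q$ and has entries of
magnitude at most $nB<q$, so it is zero. For a leaf $i$ with $x_i\neq0$, we have
$z_i\ne0$. On the path to this leaf there is a $p$ with $z_p=0$ and
$z=(z_{p0},z_{p1})\neq0$. This $z$ satisfies $\bA z=0\bmod q$ and
$\norm z_1\le h\norm x_1$.
\end{proof}

Call $a\in G^d$ \emph{smooth} if $\ip sa$, for uniform $s\in\{0,1\}^d$, is within
$2^{-\kappa}$ of uniform on $G$. A smooth tuple generates $G$. The functions
$s\mapsto\ip sa$ form a universal family, because the difference of two distinct
binary vectors has an entry $\pm1$. By Fact~\ref{fact:lhl}, the expected distance
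is at most $2^{-2\kappa}$. So for every $\rho$, Markov's inequality gives
\begin{equation}\label{eq:smooth}
\Pr_a[a\text{ is smooth}]\ge1-2^{-\kappa}\ge1/2.
\end{equation}

The next lemma follows the worst-case reduction to SIS \cite{Ajt96,MR07}; see
\cite{GINX16} for reductions over general abelian groups. Our modulus $q$ is so
large that a single round suffices.

\begin{lemma}\label{lem:short}
Suppose that $a$ is smooth and $\Lambda_a\subseteq\Lambda\subseteq\Z^d$. Given a
basis of $\Lambda$, an efficient algorithm finds a non-zero $v\in\Lambda$ with
$\norm v_\infty\le3hnB$ with probability at least $\gamma/3$.
\end{lemma}

\begin{proof}
We have $\det\Lambda\le|G|\le2^\kappa$. Compute a basis matrix $\bS$ of $\Lambda$
with entries in $[0,2^\kappa]$. For $t=1,\dots,2h$, draw independent uniform
$s_t\in\{0,1\}^d$ and $u_t\in[q]^d$, and put
\[
e_t=qs_t+u_t,\qquad \alpha_t=\lfloor\bS^{-1}e_t\rfloor\in\Z^d,\qquad
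f_t=e_t-\bS\alpha_t.
\]
Then $\norm{e_t}_\infty\le2q$ and $\norm{f_t}_\infty\le d2^\kappa\le q$. Let $\bA$
have columns $\alpha_t\bmod q$. Run $\A$ on $(\rho',K',\bA)$ with fresh uniform
$\rho'$ and $K'$. If it succeeds, obtain $z$ from Lemma~\ref{lem:tree} and output
\begin{equation}\label{eq:v}
v=\bS\cdot\frac1q\sum_tz_t\alpha_t=\frac1q\sum_tz_t(e_t-f_t).
\end{equation}
The first expression shows that $v\in\Lambda$. The second shows that
$\norm v_\infty\le3\norm z_1\le3hnB$.

\emph{The matrix $\bA$ is nearly uniform.} The coset $e_t+q\Lambda$ has two
one-to-one descriptions. One is the pair
$(u_t,s_t+\Lambda)\in[q]^d\times\Z^d/\Lambda$. The other is the pair
$(\alpha_t\bmod q,f_t)\in\Z_q^d\times(\bS[0,1)^d\cap\Z^d)$. By smoothness, $s_t$ is
within $2^{-\kappa}$ of uniform modulo $\Lambda_a$, and hence modulo $\Lambda$. By
the first description, $e_t$ is within $2^{-\kappa}$ of uniform modulo $q\Lambda$.
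By the second, $\alpha_t\bmod q$ is within $2^{-\kappa}$ of uniform. So $\A$
succeeds with probability at least $\gamma-2h2^{-\kappa}$.

\emph{The output is often non-zero.} At most $\det\Lambda$ binary vectors are the
only binary vector in their coset of $\Lambda$. So except with probability
$2h2^{\kappa-d}$, every coset $s_t+\Lambda$ contains at least two binary vectors.
Condition on $\rho'$, $K'$ and all cosets $e_t+q\Lambda$. This fixes $\bA$, the
success of $\A$, the vector $z$, and all $u_t$, $f_t$ and $s_t+\Lambda$. The $s_t$
remain independent, each uniform over the binary vectors in its coset. Choose $t$
with $z_t\ne0$ and fix the other $s_{t'}$. By \eqref{eq:v}, $v$ equals $z_ts_t$
plus a fixed vector, so at most one value of $s_t$ gives $v=0$.

The algorithm therefore succeeds with probability at least
$(\gamma-2h2^{-\kappa}-2h2^{\kappa-d})/2\ge\gamma/3$.
\end{proof}

\paragraph{Step 4: Solving Short Relation.}
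Given an instance $(\rho,a)$, draw $\td\gets\Twin(m)$. Compute $\Lambda$ by
Lemma~\ref{lem:learn}, and stop if it is not of full rank. Otherwise compute $v$ by
Lemma~\ref{lem:short} and output $cv$. When both lemmas succeed, $cv$ is a non-zero
vector of $\Lambda_a$ with $\norm{cv}_\infty\le3hnB^2=\beta$. By \eqref{eq:good}
and \eqref{eq:smooth}, this happens with probability at least
\[
\delta\cdot\frac12\cdot\frac12\cdot\frac\gamma3=\frac{\gamma^2}{72nB}.
\]
The reduction is efficient and this probability is not negligible, a
contradiction.\qed

\begin{remark}
Under the discrete logarithm assumption, $H_2$ can be dropped, and the digest is a
single group element. Indeed, Steps 1 and 2 use only $H_1$. If $|G|$ is a prime
larger than $B$, then $\Lambda_a\subseteq\Lambda$ and $c\Lambda\subseteq\Lambda_a$
force $\Lambda=\Lambda_a$. Modulo $|G|$, this lattice is the hyperplane orthogonal
to $(\log_{a_1}a_t)_t$ when $a_1\ne0$, so it reveals these logarithms.
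\end{remark}

\section{Streaming $k$-Sparse Recovery}

We use the following deterministic scheme for vectors that are promised to be
sparse. It is proved in Section~\ref{sec:relaxed}.

\begin{lemma}[Relaxed recovery]\label{lem:relaxed}
There are a prime $p\le\poly(n)$, an explicit linear map
$\Phi:\Z^n\to\F_p^{6k}$ and a deterministic algorithm $\Dec$ with these properties.
\begin{enumerate}
\item On every input, $\Dec$ returns $\bot$ or a $3k$-sparse vector in $[-N,N]^n$.
\item If $x\in[-N,N]^n$ is $3k$-sparse, then $\Dec(\Phi x)=x$.
\item Running $\Dec$, and applying $\Phi$ to a list of at most $k$ updates, each
take $\OO(k)$ time and $O(k)$ words of space.
\end{enumerate}
\end{lemma}

A \emph{dictionary} is a balanced search tree holding the non-zero entries of a
vector, together with their number. We divide the stream into \emph{epochs} of $k$
updates.

\begin{const}\label{const:stream}
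The state consists of a key $\hk$, sketches $\sigma$ and $\tau$, two buffers $\Old$
and $\New$, two variables $\Cur$ and $\Nxt$ that each hold a dictionary or $\bot$,
and the memory of a background job.

The job first adds the $\Phi$-image and the $H$-image of the updates in $\Old$ to
$\sigma$ and $\tau$, respectively. It then computes $x'=\Dec(\sigma)$. If
$x'\neq\bot$ and $H(x')=\tau$, it \emph{accepts} $x'$ and builds a dictionary
$\Nxt$ for it. Otherwise it sets $\Nxt=\bot$. Let $R=k\cdot\poly(\lambda,\log n)$
bound the number of steps of the job.

\begin{itemize}
\item $\mathsf{Setup}$: Draw $\hk$ uniformly. Set $\sigma$ and $\tau$ to zero, let
both buffers and the dictionary $\Cur$ be empty, and start a job.

\item $\mathsf{Update}(i,\Delta)$:
\begin{enumerate}
\item Append the update to $\New$. If $\Cur\ne\bot$, apply it to $\Cur$.
\item Advance the job by up to $\lceil2R/k\rceil$ steps.
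\item If the job has finished and $\Nxt\neq\bot$, apply to $\Nxt$ the two oldest
updates of $\New$ that it has not yet received (or the only one, if one remains).
\item If $\New$ holds $k$ updates, set $\Cur\gets\Nxt$ and $\Old\gets\New$, empty
$\New$, and start a new job.
\end{enumerate}

\item $\mathsf{Report}$: If $\Cur=\bot$ or $\Cur$ has more than $k$ entries, output
$\bot$. Otherwise list its entries.
\end{itemize}
\end{const}

\paragraph{Robustness.}

\begin{theorem}[WAR of Construction~\ref{const:stream}]\label{thm:war}
Under the hypotheses of Theorem~\ref{thm:hash} with $B=2N$,
Construction~\ref{const:stream} is a WAR algorithm for $k$-sparse recovery.
\end{theorem}

\begin{proof}
Let $x^{(j)}$ be the vector after $j$ epochs, with $x^{(0)}=0$. The job of epoch
$j$ decodes from $\sigma=\Phi x^{(j-1)}$ and tests against $\tau=H(x^{(j-1)})$. It
finishes by update $\lceil k/2\rceil$ of the epoch. Counting that update, at least
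$k/2$ updates remain, so $\Nxt$ catches up with $\New$ by the end of the epoch.

Say that this job is \emph{fooled} if it accepts some $x'\ne x^{(j-1)}$. We show
that all answers are correct if no job is fooled. Before the first epoch ends,
$\Cur$ holds $x$ exactly. Now consider a query made after epoch $j$ has ended and
before epoch $j+1$ has ended.
\begin{itemize}
\item If $x^{(j-1)}$ is $3k$-sparse, the job of epoch $j$ accepted it. Every later
update has been applied to the resulting dictionary. So $\Cur$ holds the current
vector $x$, and the answer is correct.
\item Otherwise the job could not have decoded $x^{(j-1)}$. It was not fooled, so
$\Cur=\bot$. At most $2k$ updates separate $x$ from $x^{(j-1)}$. Thus
$\norm x_0>k$, and the answer $\bot$ is correct.
\end{itemize}

If the job of epoch $j$ is fooled, then $x^{(j-1)}-x'$ is a non-zero vector with
entries bounded by $2N$ and with hash zero. The string $\hk$ is all the randomness
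that the algorithm uses. So given $\hk$, one can efficiently simulate the whole
white-box game, store $x$ explicitly, and output this vector. By
Theorem~\ref{thm:hash}, the probability that any job is fooled is negligible.
\end{proof}

\section{Efficiency}

We now instantiate the relaxed scheme and the group, and then add up the costs.

\subsection{Deterministic Relaxed Sparse Recovery}\label{sec:relaxed}

Near-linear decoding under a sparsity promise is not new; see, for example,
\cite{GSTV07}. We use Reed--Solomon syndromes, batched as in \cite{FJW24}, and find
roots by Graeffe transforms as in \cite{GHL16}.

We rely on the standard algorithms for polynomials of degree $O(k)$ \cite{GG13}.
Multiplication, division, power series inversion, Pad\'e approximation and
evaluation at $O(k)$ points each take $k\,\polylog(k+1)$ field operations, up to a
constant factor. Run depth first, they store $O(k)$ field elements, since the sizes
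along a branch of the recursion decrease geometrically. For multipoint evaluation
we recompute subproducts instead of storing the product tree, which costs one more
logarithmic factor in time.

\begin{proof}[Proof of Lemma~\ref{lem:relaxed}]
Let $D$ be the least power of two exceeding both $2N$ and $64n$. By Linnik's
theorem, the least prime $p\equiv1\pmod D$ is at most $D^{O(1)}$. Let
$\omega\in\F_p$ have order $n=2^\ell$. Both are found once, during
$\mathsf{Setup}$, by a deterministic search in $\poly(n)$ time and $O(\log n)$
bits. Define $(\Phi x)_j=\sum_ix_i\omega^{ij}$ for $j\in[6k]$. These are the first
$6k$ coefficients of the power series
\begin{equation}\label{eq:series}
\sum_i\frac{x_i}{1-\omega^iX}.
\end{equation}
To apply $\Phi$ to a list of updates, add their fractions by divide and conquer and
expand the sum to $6k$ terms.

For decoding, let $x\in[-N,N]^n$ have support $I$ with $|I|\le3k$. Since $p>2N$,
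the series \eqref{eq:series} equals $P/Q$ in lowest terms, where
$Q=\prod_{i\in I}(1-\omega^iX)$ and $\deg P<3k$. Two fractions with these degree
bounds that agree modulo $X^{6k}$ are equal. So Pad\'e approximation recovers $P$
and $Q$.

Put $Q_0=Q$ and $Q_{j+1}(X^2)=Q_j(X)Q_j(-X)$, so that
$Q_j=\prod_{i\in I}(1-\omega^{2^ji}X)$. A residue $r$ modulo $2^{\ell-j}$ occurs in
$I$ exactly when $Q_j(\omega^{-2^jr})=0$. We find these residues for
$j=\ell,\ell-1,\dots,0$ in turn. Each residue has two lifts to the next level, so
each level needs one evaluation at no more than $6k$ points. To save space, we
recompute $Q_j$ from $Q$ at each level. Level $0$ gives $I$. Then
\[
x_i=-\omega^i\,P(\omega^{-i})/Q'(\omega^{-i})\pmod p\qquad(i\in I),
\]
which determines the integers $x_i$.

On an arbitrary input, $\Dec$ follows the same steps. It returns $\bot$ if no
suitable $P/Q$ exists, a level has more than $3k$ residues, a denominator vanishes,
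or a value has no representative in $[-N,N]$.
\end{proof}

\subsection{Groups with Hard Short Relations}

\begin{proposition}\label{prop:groups}
If any one of the following problems is subexponentially (respectively,
polynomially) hard, then so is Short Relation in some samplable group family.
\begin{enumerate}
\item SIS in dimension $\lambda$ with polynomially many columns and norm bound
$\beta$, or LWE with polynomially many samples and modulus-to-noise ratio at least
$\beta\cdot\poly(\lambda)$. Here $\beta$ is as in the definition of hardness for
Short Relation.
\item Discrete logarithm in a samplable family of groups of known prime order at
least $2^\lambda$. The usual examples are the squares modulo a safe prime and
elliptic curves of prime order.
\item Factoring a uniform element of the set $\Omega_\lambda$ of products of two
distinct $\lambda$-bit primes.
\end{enumerate}
\end{proposition}

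\begin{proof}
The first two reductions are standard.

\emph{Lattices.} For $G=\Z_{q'}^\lambda$, Short Relation is exactly SIS with
modulus $q'$. Given an LWE challenge $(\bA,y)$, a short $z\ne0$ with $\bA z=0$
distinguishes the two cases. If $y$ is an LWE sample, then $\ip zy$ has magnitude
below $q'/10$ except with exponentially small probability. If $y$ is uniform, then
$\ip zy$ is uniform on a non-trivial subgroup of $\Z_{q'}$, and is that small with
probability at most $1/2$.

\emph{Discrete logarithm.} Given a generator $g$ and an element $y$, put
$a_t=\alpha_tg+\alpha'_ty$ with uniform coefficients modulo $|G|$. The tuple $a$ is
uniform and independent of $\alpha'$. A short relation $z$ is non-zero modulo
$|G|$, so $\ip z{\alpha'}\ne0$ except with probability $1/|G|$. Then
$\log_gy=-\ip z\alpha/\ip z{\alpha'}$.

\emph{Factoring.} The algorithm cannot generate an RSA modulus, because the
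adversary would see its factors. Following an idea of Sander \cite{San99}, let
$\rho$ list $J=\lambda^3$ uniform integers $M_1,\dots,M_J$ between $1$ and
$2^{2\lambda}$, and let $G_\rho=\prod_j\Z_{M_j}^*$. Any $M\le2^{2\lambda}$ has at
most $2\lambda$ prime divisors $\pi$, so
\begin{equation}\label{eq:density}
\prod_{\pi\mid M}(1-1/\pi)\ \ge\ \prod_{i=2}^{2\lambda+1}(1-1/i)=\frac1{2\lambda+1}.
\end{equation}
Hence the family is samplable.

Suppose that a solver succeeds with probability $\gamma$. The set $\Omega_\lambda$
has density $\Omega(\lambda^{-2})$, so it contains some $M_j$ except with
probability $2^{-\Omega(\lambda)}$. Thus for some fixed $j$, the solver succeeds
with probability at least $\gamma'=(\gamma-2^{-\Omega(\lambda)})/J$ conditioned on
$M_j\in\Omega_\lambda$. Plant the challenge $M$ in position $j$ and sample the
other components. This gives an algorithm that finds a non-zero relation among $d$
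uniform elements of $\Z_M^*$ with probability at least $\gamma'$.

Draw $g_1,g_2$ uniformly from $\Z_M^*$. This group is a product of two cyclic
groups. So the pair generates it with probability at least
$\prod_{\pi\mid\varphi(M)}(1-1/\pi)^2$, which is at least $(2\lambda+1)^{-2}$ by
\eqref{eq:density}. Suppose that it does. Then the relation lattice of $(g_1,g_2)$
has determinant $\varphi(M)$.

Run the relation finder twice, independently, on elements
$a_t=g_1^{e_{t1}}g_2^{e_{t2}}$ with exponents uniform in $[2^{4\lambda}]$. Up to
total distance $O(d2^{-2\lambda})$, each exponent has the form
$\alpha+\varphi(M)\alpha'$. Here $\alpha\in[\varphi(M)]$ and $\alpha'\in[U]$ are
independent and uniform, and $U=\lfloor2^{4\lambda}/\varphi(M)\rfloor\ge2^{2\lambda}$.
The elements $a_t$ are then uniform and independent of all the $\alpha'$. By
convexity over the choice of $M$, both runs succeed with probability at least
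$\gamma'^2$.

Each run gives a relation $\sum_tz_t(e_{t1},e_{t2})$ of $(g_1,g_2)$. The
determinant of these two vectors is a multiple of $\varphi(M)$. With everything
else fixed, it is a non-zero quadratic polynomial in the $\alpha'$, so it vanishes
with probability at most $2/U$. A non-zero multiple of $\varphi(M)$ yields the
factors of $M$ in randomized polynomial time \cite{Mil76}. We therefore factor $M$
with probability at least $\gamma^2/\poly(\lambda)-2^{-\Omega(\lambda)}$.
\end{proof}

The pseudorandom generator is not an additional assumption.

\begin{proposition}\label{prop:prg}
If Short Relation is subexponentially (respectively, polynomially) hard in $\GG$,
then a generator $\PRG$ with the same level of security exists.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:hill}, it suffices to show that the function
\[
(\rho,r_1,\dots,r_d,s)\mapsto\Big(\rho,r_1,\dots,r_d,\sum_ts_t\Samp(r_t)\Big),
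\qquad s\in\{0,1\}^d,
\]
is one-way. Given the image, $s$ is uniform among the preimages, and it is the only
preimage with probability at most $2^{\kappa-d}$. So an inverter with success
probability $\gamma$ returns a preimage $s'\neq s$ with probability at least
$(\gamma-2^{\kappa-d})/2$. Given an instance $(\rho,a)$, take $r_t\gets\Inv(a_t)$
and a uniform $s$. This changes the probability by at most $d2^{-\lambda}$, and
$s-s'$ is a relation with entries in $\{-1,0,1\}$.
\end{proof}

\subsection{Complexity of Construction~\ref{const:stream}}

\begin{theorem}\label{thm:main}
Let $N\le\poly(n)$ and let $\GG$ be a samplable group family.
\begin{enumerate}
\item If Short Relation is subexponentially hard in $\GG$, then $k$-sparse recovery
has a WAR algorithm with $O(k\log n)+\polylog(n)$ bits of space and $\polylog(n)$
worst-case update time.
\item If it is polynomially hard, then for each constant $\epsilon>0$ there is a
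WAR algorithm with $O(k\log n+n^\epsilon)$ bits of space and $O(n^\epsilon)$
worst-case update time.
\end{enumerate}
In both cases, reporting $\bot$ takes $O(1)$ time and reporting a vector with $s$
non-zero entries takes $O(1+s)$ time. The space includes all randomness and working
memory.
\end{theorem}

\begin{proof}
Take $\PRG$ from Proposition~\ref{prop:prg}. In the first case, let $\theta<1$ be a
hardness exponent valid for both Short Relation and $\PRG$, and set
$\lambda=\lceil(\log_2n)^{2/\theta}\rceil$. Then $2^{\lambda^\theta}$ is
superpolynomial in $n$. In the second case, set $\lambda=\lceil n^w\rceil$ for a
sufficiently small constant $w>0$. In both cases the bound
$\beta=120\kappa^2nN^2$ is polynomial in $n$, and Theorem~\ref{thm:war} applies.

A dictionary starts with at most $3k$ entries and receives at most $2k$ updates
before it is discarded. We keep the two dictionaries in preallocated arrays of
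$O(k)$ words. Then Step 4 of $\mathsf{Update}$ only swaps and resets pointers. The
buffers, $\sigma$ and the decoder take $O(k)$ words. The hash takes
$\poly(\lambda,\log n)$ bits, since its columns are computed one at a time.

An update performs at most three dictionary operations and
$\lceil2R/k\rceil=\poly(\lambda,\log n)$ steps of the job. A report reads a counter
and, if necessary, traverses a tree with $s$ nodes.
\end{proof}

Together with Proposition~\ref{prop:groups}, this proves Theorem~\ref{thm:intro}.

\begin{remark}
The proof uses only one value of $\beta$. For LWE, a modulus-to-noise ratio of
$nN^2\poly(\lambda)$ is therefore enough. This is subexponential in $\lambda$ in
the first case, which is the regime assumed in \cite{FJW24}. In the second case it
is polynomial in $\lambda$.
\end{remark}

\section{Distributed $k$-Sparse Recovery}\label{sec:dist}

In the distributed model of \cite{FJW24}, a coordinator sends one message to each
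of $T\le\poly(n)$ servers and receives one reply from each. The adversary sees all
coins and then chooses the inputs $x^1,\dots,x^T$ of the servers. These vectors and
their sum $x$ lie in $[-N,N]^n$. The coordinator must solve sparse recovery for
$x$.

\begin{proposition}
If Short Relation is subexponentially hard in some samplable group family, there is
a WAR protocol with $O(k\log n)+\polylog(n)$ bits of communication per server.
Given the list of its non-zero entries, server $t$ takes $\OO(k+\norm{x^t}_0)$
time. After setup, the coordinator takes $\OO(Tk)$ time.
\end{proposition}

\begin{proof}
The coordinator sends $\hk$ and the field parameters. Server $t$ returns $\Phi x^t$
and $H(x^t)$, processing its entries in batches of $k$. The coordinator adds the
replies and computes $x'=\Dec(\Phi x)$. It outputs $x'$ if this is a $k$-sparse
vector with $H(x')=H(x)$, and outputs $\bot$ otherwise. A $k$-sparse $x$ is always
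recovered. Any wrong answer gives a non-zero vector $x-x'$ with entries bounded by
$2N$ and with hash zero, so Theorem~\ref{thm:hash} applies.
\end{proof}

\section{Low-Rank Matrix Recovery}\label{sec:matrix}

Here the stream updates an $n\times n$ integer matrix $X$ with entries bounded by
$N$. The task is to output $X$ if its rank is at most $k$, and $\bot$ otherwise. As
in \cite{FJW24}, we use the result of Forbes and Shpilka \cite{FS12}: over a
sufficiently large prime field of size $\poly(n)$, there are $O(nk)$ explicit
linear measurements from which every matrix of rank at most $k$ can be recovered
deterministically in polynomial time.

\begin{proposition}
If Short Relation is polynomially hard in some samplable group family, then
rank-$k$ matrix recovery has a WAR algorithm that maintains a state of $\OO(nk)$
bits.
\end{proposition}

\begin{proof}
Maintain these measurements modulo a prime larger than $2N$. Also maintain $H(X)$,
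viewing $X$ as a vector of length $n^2$, with $\lambda=n^w$ small enough that the
hash takes $O(n)$ bits. At a query, decode a candidate $X'$. Output it if its
entries lie in $[-N,N]$, its rank over the rationals is at most $k$, and
$H(X')=H(X)$. Otherwise output $\bot$. Reduction modulo a prime does not increase
rank, so a matrix of rank at most $k$ is always recovered. Any wrong answer gives a
collision, which has negligible probability by Theorem~\ref{thm:hash}.
\end{proof}

\end{document}
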